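# On the analyticity of singular sets of meromorphic mappings into non-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Two exceptional sets are studied here: the set to which a meromorphic mapping cannot be extended, and the set on which a sequence of mappings fails to converge. For compact Kähler targets both are controlled by Siu's theorem on Lelong numbers, applied to the pull-back of the Kähler form; see [Si-1], [Iv-1]. We ask whether they are still analytic when the Hermitian form $\omega$ of the target is only *pluriclosed* ($dd^c\omega=0$) or *plurinegative* ($dd^c\omega\le 0$).

The simplest example is the Hopf surface $(\mathbb C^2\setminus\{0\})/(z\sim 2z)$, which is pluriclosed. The projection onto it has one essential singular point, the origin. Theorem 2.3.1 of [Iv-3] states that this is the general picture: a meromorphic mapping into a pluriclosed target extends to the envelope of holomorphy minus an analytic set of pure codimension two.

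The proof of analyticity had a gap, as Ivashkovich acknowledges in the introduction to [Iv-4]. For a source of dimension $n$, the final theorem of that paper gives a closed singular set of Hausdorff $(2n-3)$-measure zero. Analyticity is proved there when the target is a surface and in some other special cases. The same paper constructs mappings with Cantor sets of singularities, into targets not known to be pluriclosed. To our knowledge the question has remained open, even for the targets without rational curves treated in [Iv-2].

The difficulty appears already for $n=2$. Every essential singular point contributes a non-zero period of $d^c\omega$, and all contributions have the same sign. But the periods may form a dense subgroup of $\mathbb R$, so this does not bound the number of points. The recent versions of Siu's theorem in [DNN] concern $dd^c$-closed currents, whereas $f^*\omega$ is not $dd^c$-closed across these points.

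Our lower bound comes from a different source. A compact manifold has no rational curves exactly when the area of a holomorphic disc bounds its derivative at the centre. We prove that **if this bound is at most exponential, then singular sets are analytic**, for plurinegative as well as pluriclosed metrics (Theorem 1). Rational curves are allowed, provided the bound holds for the discs on which some closed semipositive form has small integral.

One consequence has no growth hypothesis in its statement: *a domain in a Stein manifold which covers a compact plurinegative manifold is a Stein domain minus an analytic set*. For sets of non-convergence we prove analyticity for all compact pluriclosed targets (Theorem 2). We have not been able to remove the growth hypothesis from Theorem 1, so the statement of [Iv-3] remains open in full generality.

Part I contains the definitions, statements and examples, and Part II the proofs.

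**Table of contents**

Part I. Statements and examples.
1.1. Manifolds of exponential type. 1.2. Singular sets. 1.3. Sets of non-convergence.

Part II. Proofs.
2.1. Results used. 2.2. Extension from a family of lines. 2.3. Lelong numbers of the area. 2.4. Passage to the envelope. 2.5. Criteria and corollaries. 2.6. Sequences of bounded energy.

## Part I. Statements and examples.

Throughout, $X$ is a compact complex manifold with a Hermitian form $\omega$, the sources of our mappings have dimension $n\ge2$, and $d^c=i(\bar\partial-\partial)$. We write $\Delta_r=\{|\zeta|<r\}$ and $\Delta=\Delta_1$. A *disc* is a holomorphic map $u:\Delta\to X$. Its area is $\int_\Delta u^*\omega=\int_\Delta\|u'\|^2$.

### 1.1. Manifolds of exponential type.

Let $\sigma\ge0$ be a smooth closed $(1,1)$-form on $X$. The choice $\sigma=0$ is allowed. Put
$$
\Phi_\sigma(t)=\sup\Big\{\|u'(0)\| : \int_\Delta u^*\omega\le t,\ \int_\Delta u^*\sigma\le 1\Big\},
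\qquad
h_\sigma=\liminf_{t\to\infty}\frac{\log\Phi_\sigma(t)}{t}.
$$

**Definition 1.1.1.** *The manifold $X$ is of exponential type if $h_\sigma<\infty$ for some $\sigma$.*

This property does not depend on $\omega$. By Brody's rescaling argument, $\Phi_0$ is finite if and only if $X$ contains no rational curves. Thus $h_0<\infty$ is a quantitative form of the hypothesis of [Iv-2].

**Proposition 1.1.1.** *One has $\Phi_\sigma(t)\le Ce^{Ct}$ in each of the following cases.*

*(a) $X$ is Kähler and $\sigma$ is a large multiple of a Kähler form.*

*(b) Some covering of $X$ carries an exact Kähler form, not necessarily invariant, and $\sigma=0$.*

*(c) $p:X\to Y$ is a holomorphic fibre bundle with fibre $F$, the estimate holds for $(Y,\sigma_Y)$ and for $(F,0)$, and $\sigma=p^*\sigma_Y$.*

*Example 1.* Case (b) applies whenever a covering has a smooth strictly plurisubharmonic function. This includes Hopf manifolds, Inoue surfaces with $b_2=0$, complex affine manifolds and complex parallelizable manifolds. Case (c) adds all towers of bundles with such fibres over a Kähler base. By [B-R], every compact homogeneous complex manifold is such a bundle.

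*Example 2.* For the Hopf surface with $\omega=\frac i2|z|^{-2}\sum dz_j\wedge d\bar z_j$ one has $h_0=1/2\pi$; see 2.5. So exponential growth does occur.

### 1.2. Singular sets.

**Theorem 1.** *Let $X$ be of exponential type and let $\omega$ be plurinegative. Let $D$ be a domain in a Stein manifold, $\hat D$ its envelope of holomorphy, and $f:D\to X$ a meromorphic mapping.*

*(a) There is an analytic set $S\subset\hat D$ of codimension at least two such that $f$ extends holomorphically to $\hat D\setminus S$, and to no point of $S$.*

*(b) If $\omega$ is pluriclosed, the set $A\subset S$ of points to which $f$ has no meromorphic extension is empty or analytic of pure codimension two. The image of a small $3$-sphere linking an irreducible component of $A$ is not homologous to zero in $X$.*

**Corollary 1.2.1.** *Let $\Omega$ be a domain in a Stein manifold $M$ which covers a compact manifold with a plurinegative metric. Then $\Omega=\hat\Omega\setminus S$, where $\hat\Omega\subset M$ is a Stein domain and $S\subset\hat\Omega$ is analytic of codimension at least two.*

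The periods at singular points turn out to be bounded away from zero, whether or not the group of all periods is discrete.

**Corollary 1.2.2.** *Let $\omega$ be pluriclosed and $h_0<\infty$. A holomorphic map $f$ from a neighbourhood of the unit sphere $\mathbb S^3\subset\mathbb C^2$ to $X$ extends holomorphically to the ball minus a finite set $S$, and*
$$
\#S\le\frac{h_0}{2\pi}\,\Big|\int_{\mathbb S^3}f^*d^c\omega\Big|.
$$
*Equality holds for the projection onto the Hopf surface.*

**Remarks. 1.** Plurinegativity cannot be dropped. Let $\Gamma\subset SL_4(\mathbb C)$ be one of Nori's Schottky groups [No], whose limit set in $\mathbb P^3$ is a Cantor family of lines. The cone $\Omega\subset\mathbb C^4\setminus\{0\}$ over the complement of the limit set covers the compact manifold $\Omega/(\Gamma\times2^{\mathbb Z})$. This manifold is of exponential type by Proposition 1.1.1(b), but the complement of $\Omega$ is a Cantor family of planes.

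**2.** Surfaces of class VII containing a rational curve are not of exponential type, because every closed semipositive $(1,1)$-form on them is exact. For these surfaces the analyticity of $A$ is known from [Iv-4]. We do not know a plurinegative manifold without rational curves which fails to be of exponential type.

### 1.3. Sets of non-convergence.

By Proposition 1.3.1 of [Iv-3], a sequence of meromorphic mappings whose graphs have bounded volume has a subsequence converging outside an analytic set. Bounded volume is a strong requirement: it can fail for weakly convergent maps of the $3$-ball into $\mathbb P^3$ [I-N, Example 6.1]. We need only a bound on the energy, that is, on the mass of $f_k^*\omega$.

**Theorem 2.** *Let $U\subset\mathbb C^n$ be a domain and $f_k:U\to X$ meromorphic mappings with $\sup_k\int_K\|df_k\|^2<\infty$ for every compact $K\subset U$.*

*(a) For any compact $X$, a subsequence converges uniformly on compact subsets of $U\setminus\Sigma$, where $\Sigma$ is closed and has locally finite Hausdorff $(2n-2)$-measure. Near each such compact set its terms are eventually holomorphic.*

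*(b) If $X$ has a pluriclosed metric, the limit $f$ extends meromorphically to $U$. The smallest $\Sigma$ for this subsequence is analytic: it is the union of the indeterminacy set $I(f)$ and a hypersurface, possibly empty.*

For $X=\mathbb P^N$ this is essentially the convergence studied by Fujimoto [Fj]. For Kähler targets it follows from the regularity theory of harmonic maps and Siu's theorems. The proof of (a) follows the usual scheme of that theory [Sc], with Lemma 2.2.1 in place of the monotonicity formula, which is not available here.

*Example 3.* The maps $(z_1,z_2)\mapsto(z_1,z_2,1/k)$ into the Hopf threefold have bounded energy, but their limit is not meromorphic at the origin. So (b) fails for plurinegative metrics.

## Part II. Proofs.

### 2.1. Results used.

Call a closed subset of an $n$-dimensional complex manifold *thin* if its Hausdorff $(2n-3)$-measure is zero. A thin set does not disconnect any domain. A *Hartogs figure* is a set
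$$
H=(\Delta^{n-1}\times\mathcal R)\cup(O\times\Delta),\qquad \mathcal R=\{r<|\zeta|<1\},
$$
with $O\subset\Delta^{n-1}$ open and non-empty. The Lelong number of a plurisubharmonic (psh) function is $\nu(\psi,a)=\lim_{r\to0}(\sup_{B(a,r)}\psi)/\log r$.

**(K1)** [Iv-4, Main Theorem and Theorem 2.2]. If $\omega$ is plurinegative, a meromorphic map $H\to X$ extends meromorphically to $\Delta^n\setminus A$ with $A$ thin. Suppose that $\omega$ is pluriclosed and $A$ is minimal. Let $P$ be a complex $2$-plane through $a\in A$ such that $P\cap A$ has zero length. Then the images of small spheres in $P\setminus A$ centred at $a$ are not homologous to zero.

**(K2)** [Iv-4, Lemma 1.3]. Let $f$ be holomorphic near $\bar\Delta^{n-1}\times\bar{\mathcal R}$ with values in $X$. If every $f(p,\cdot)$ extends to a disc, and these discs have uniformly bounded area, then $f$ extends meromorphically to $\Delta^n$.

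**(K3)** [Si-1]. For $\psi$ psh and $c>0$, the set $\{\nu(\psi,\cdot)\ge c\}$ is analytic. The restriction of $\psi$ to almost every line through $a$ has Lelong number $\nu(\psi,a)$ at $a$.

**(K4)** [Ha]. A closed positive $(1,1)$-current extends across a thin set as a closed positive current.

**(K5)** [Si-2]. A locally closed Stein submanifold of a complex manifold has a Stein neighbourhood.

**(K6)** [M-S, Chapter 4]. There are $\varepsilon_0>0$ and $C_0\ge1$ such that every disc of area at most $\varepsilon_0$ satisfies $\|u'(0)\|\le C_0$. A holomorphic map of finite area from a punctured disc to $X$ extends across the puncture.

**(K7)** (Oka–Nishino; see [Ch].) A non-empty closed set of locally finite $(2n-2)$-measure with locally pseudoconvex complement is a complex hypersurface.

Fix $\delta_0\in(0,1)$ such that every $y\in X$ is the centre of a chart $\tau_y$ onto the unit polydisc, defined on a set containing the metric ball $B(y,\delta_0)$, with $\|d\tau_y^{-1}\|\le1/\delta_0$.

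### 2.2. Extension from a family of lines.

The next lemma is a version for mappings of the classical principle that a power series converging on enough lines is convergent; compare [L-M]. It holds for any Hermitian metric.

**Lemma 2.2.1.** *For a ball $V\subset\mathbb C^n$ and $\eta>0$ there is $\kappa\in(0,1)$ with the following property. Let $g:(\mathbb C^n,x)\to X$ be a holomorphic germ, let $R>0$, and let $V'\subset V$ be measurable with $|V'|\ge\eta|V|$. Suppose that for every $v\in V'$ the germ $\zeta\mapsto g(x+\zeta v)$ extends to $\Delta_R$ with derivative of norm at most $1/R$. Then $g$ extends holomorphically to $B(x,\kappa R)$, and $\|dg\|\le 1/(\kappa R)$ there.*

*Proof.* Expand a component of $\tau_{g(x)}\circ g(x+z)$ as $\sum_{m\ge1}P_m(z)$, with $P_m$ homogeneous of degree $m$. For $v\in V'$, the extension of $g(x+\zeta v)$ maps $\Delta_{\delta_0R}$ into the chart. Cauchy's inequalities give $|P_m|\le(\delta_0R)^{-m}$ on $V'$.

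Let $B$ be a ball containing $V$ and the unit ball. By the Remez inequality of [B-G], there is $C=C(V,\eta)$ such that $\sup_B|P|\le C^m\sup_{V'}|P|$ for every polynomial $P$ of degree $m$. Hence
$$
|P_m(z)|\le\big(C|z|/\delta_0R\big)^m .
$$
For $|z|<\delta_0R/3C$ the series converges and its sum has modulus at most $1/2$. Composing with $\tau_{g(x)}^{-1}$ gives the extension. Cauchy's estimates bound its derivative on the ball of half this radius. q.e.d.

### 2.3. Lelong numbers of the area.

In this paragraph $\omega$ is plurinegative and $\sigma$ is chosen so that $h=h_\sigma<\infty$. Since $\Phi=\Phi_\sigma$ is non-decreasing, it is finite everywhere. The main step is the following local statement.

**Proposition 2.3.1.** *Let $U\subset\mathbb C^n$ be a ball, $S\subset U$ a thin set, and $f:U\setminus S\to X$ a holomorphic map which extends holomorphically to no point of $S$. Then $S$ is analytic.*

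The superharmonicity of the areas of parallel discs, up to a smooth term, is Ivashkovich's observation [Iv-2], [Iv-4]. We let the direction of the discs vary too, and apply Siu's theorem on the space of lines.

By (K4), $f^*\sigma$ extends to a current $dd^c\varphi$, where $\varphi$ is psh on $U$ and smooth outside $S$. Put
$$
E=\{a\in U:\nu(\varphi,a)\ge1/2\pi\}.
$$
This is an analytic set contained in $S$.

Write $\ell_{x,v}(\zeta)=x+\zeta v$. A product $W\times V$ of two balls, with $0\notin\bar V$, will be called a *box* if for all $(x,v)\in\bar W\times\bar V$
$$
\ell_{x,v}(\bar\Delta_3)\subset U,\qquad \ell_{x,v}(\zeta)\notin S\quad\text{for }1\le|\zeta|\le3 .
$$
Let $G\subset W\times V$ be the open set of those $(x,v)$ for which $\ell_{x,v}(\bar\Delta_3)$ misses $S$. Call the box *small* if
$$
\int_{\Delta_2}(f\circ\ell_{x,v})^*\sigma\le1\quad\text{for all }(x,v)\in G .
$$

**Lemma 2.3.2.** *Let $a\in U$. For almost every $v$, the line $a+\mathbb Cv$ meets $S$ at most in $a$, and $(a,\rho v)$ is the centre of a box for all sufficiently small $\rho>0$. If $a\notin E$, the box can be taken small.*

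*Proof.* The projection $U\setminus\{a\}\to\mathbb P^{n-1}$ from $a$ is locally Lipschitz, so it maps $S\setminus\{a\}$ to a null set. This proves the first assertion. The second follows because $S$ is closed.

Let $a\notin E$. By (K3), for almost every $v$ the measure $dd^c(\varphi\circ\ell_{a,v})$ has mass $2\pi\nu(\varphi,a)<1$ at the origin. Therefore $\int_{|\zeta|=2}d^c(\varphi\circ\ell_{x,w})<1$ at $(x,w)=(a,\rho v)$ when $\rho$ is small. The inequality persists for nearby $(x,w)$, since $\varphi$ is smooth outside $S$. For a disc missing $S$, this integral equals $\int_{\Delta_2}(f\circ\ell_{x,w})^*\sigma$. q.e.d.

In particular, for $x\in W\setminus S$ one has $(x,v)\in G$ for almost every $v\in V$. So $G$ has full measure in the box.

Fix a smooth function $\chi$ with $0\le\chi\le1$, compactly supported in $\Delta_3$ and equal to $1$ on $\Delta_2$. For $(x,v)\in G$ put
$$
\alpha(x,v)=\int_{\mathbb C}\chi\,(f\circ\ell_{x,v})^*\omega\ \ge0 .
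$$
With $F(x,v,\zeta)=f(x+\zeta v)$ we have
$$
dd^c(\chi F^*\omega)=\chi F^*dd^c\omega+\Theta. \tag{2.3.1}
$$
Here $\Theta$ collects the terms containing derivatives of $\chi$. It is supported where $2\le|\zeta|\le3$, so it is smooth and bounded over the whole box.

Integration in $\zeta$ commutes with $dd^c$. Over any complex line in the $(x,v)$-space, the first term on the right of (2.3.1) is non-positive. Hence for a suitable constant $C$ the function
$$
\psi(x,v)=C(|x|^2+|v|^2)-\alpha(x,v)
$$
is psh on $G$. It is also smooth there and bounded above.

**Lemma 2.3.3.** *Suppose that $\psi$ extends to a psh function on $W\times V$. Then*
$$
\nu(\psi,(b,v))\ge1/h\qquad\text{for all }b\in W\cap(S\setminus E),\ v\in V, \tag{2.3.2}
$$
*and $S\cap W$ is analytic.*

If $h=0$, inequality (2.3.2) means that there are no such points $b$.

*Proof.* Lelong numbers are upper semicontinuous, so it suffices to prove (2.3.2) at $(b,v_1)$ for almost every $v_1\in V$. By Lemma 2.3.2 we may assume that $(b,\rho v_1)$ is the centre of a small box, for some $\rho\in(0,1)$.

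There are then a neighbourhood $W_1\subset W$ of $b$ and a ball $V_1=B(v_1,3s)\subset V$ such that $\int_{\Delta_{2\rho}}(f\circ\ell_{x,v})^*\sigma\le1$ for $(x,v)\in G\cap(W_1\times V_1)$. Apply the definition of $\Phi$ to discs of radius $\rho$ inside $\Delta_{2\rho}$. For these $(x,v)$ we get
$$
\|(f\circ\ell_{x,v})'(\zeta)\|\le\Phi(\alpha(x,v))/\rho,\qquad|\zeta|<\rho. \tag{2.3.3}
$$

Suppose that $\nu(\psi,(b,v_1))<1/h$. Choose constants with
$$
\nu(\psi,(b,v_1))<c_1<c_2,\qquad h<h_1,\qquad c_2h_1<1,
$$
and put $\eta=(1-c_1/c_2)/2$. There are arbitrarily large $t$ with $\Phi(t)\le e^{h_1t}$. Take such a $t$ and put $r=e^{-t/c_2}$.

If $t$ is large, the supremum of $\psi$ over the ball of radius $r$ about $(b,v_1)$ exceeds $c_1\log r$. Since $G$ has full measure, this ball contains a point $(x,v_2)\in G$ with $\psi(x,v_2)>c_1\log r$. In particular $x\notin S$, so $\alpha(x,\cdot)$ is defined almost everywhere. The submean inequality for $\psi(x,\cdot)$ on $B(v_2,s)\subset V_1$ gives, for large $t$,
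$$
\frac1{|B(v_2,s)|}\int_{B(v_2,s)}\alpha(x,v)\,dv\le\frac{c_1}{c_2}\,t+O(1)\le(1-\eta)t .
$$
By Chebyshev's inequality, the set
$$
V'=\{v\in V_1:(x,v)\in G,\ \alpha(x,v)\le t\}
$$
has measure at least $3^{-2n}\eta|V_1|$.

By (2.3.3), Lemma 2.2.1 applies to the germ of $f$ at $x$ with
$$
R=\rho e^{-h_1t}=\rho\,r^{c_2h_1},
$$
and with $\kappa$ independent of $t$. The germ extends to $B(x,\kappa R)$. The extension agrees with $f$, because $B(x,\kappa R)\setminus S$ is connected. Since $c_2h_1<1$, we have $\kappa R>r>|x-b|$ for large $t$. Thus $f$ extends holomorphically to $b$. This contradiction proves (2.3.2).

Now put
$$
S'=\bigcap_{v\in V}\Big\{x\in W:\nu(\psi,(x,v))\ge\frac1{h+1}\Big\}.
$$
By (K3), $S'$ is an intersection of analytic sets, hence analytic. It contains $W\cap(S\setminus E)$ by (2.3.2). If $x\in W\setminus S$, then some $(x,v)$ lies in $G$, where $\psi$ is smooth, so $x\notin S'$. Therefore $S\cap W=S'\cup(E\cap W)$. q.e.d.

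*Proof of Proposition 2.3.1.* It remains to extend $\psi$ across the closed set $Z=(W\times V)\setminus G$.

*Step 1. $S$ is analytic near every point $a\notin E$.*

Take a small box with $a\in W$. We claim that $\alpha\to+\infty$ at every point of $Z$. Suppose that $(x_k,v_k)\in G$ tend to $(x,v)\in W\times V$ and that $\alpha(x_k,v_k)$ is bounded. We must show that $(x,v)\in G$.

Write $\ell_k=\ell_{x_k,v_k}$ and $\ell=\ell_{x,v}$. Since $\Phi$ is finite and the box is small, the maps $f\circ\ell_k$ have locally bounded derivatives on $\Delta_2$. After passing to a subsequence, they converge to a holomorphic map $u:\Delta_2\to X$. It equals $f\circ\ell$ for $1\le|\zeta|<2$. By (K5), the curve $\{(\ell(\zeta),u(\zeta)):|\zeta|<2\}$ has a Stein neighbourhood $N\subset U\times X$.

Let $Q$ be a small polydisc about $0$ in the hyperplane $v^\perp$, and put
$$
P_k=\{\ell_k(\zeta)+y:\ |\zeta|<3/2,\ y\in Q\}.
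$$
If $Q$ is small enough and $k$ is large, $P_k$ is an affine polydisc in $U$ containing $\ell(\bar\Delta)$. Moreover, $(\mathrm{id},f)$ maps into $N$ both the part of $P_k$ where $|\zeta|>1$ and a neighbourhood of $\ell_k(\bar\Delta_{3/2})$. These sets contain a Hartogs figure of $P_k$.

Since $N$ is Stein, Hartogs' theorem extends $f$ holomorphically to $P_k$. Hence $S\cap P_k=\emptyset$ and $(x,v)\in G$, as claimed.

Setting $\psi=-\infty$ on $Z$ now gives a psh function on the box, and Lemma 2.3.3 applies.

*Step 2. $S$ is analytic near every point $a\in U$.*

Take any box with $a\in W$. The set $E$ is analytic in $U$, and $S\setminus E$ is analytic in $U\setminus E$ by Step 1. Being thin, $S$ is therefore a countable union of complex manifolds of dimension at most $n-2$.

The set $Z$ lies in the image of $S\times V\times\mathbb C$ under $(y,v,\zeta)\mapsto(y-\zeta v,v)$. So it is covered by countably many holomorphic images of manifolds of dimension at most $2n-1$, and is pluripolar in $\mathbb C^{2n}$. Since $\psi$ is bounded above, it extends across $Z$. Lemma 2.3.3 applies again. q.e.d.

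### 2.4. Passage to the envelope.

Call a map *almost holomorphic* if it is holomorphic outside a thin set. Such maps satisfy the identity theorem. By Proposition 2.3.1, their minimal singular sets are analytic of codimension at least two. By (K1), a holomorphic map from a Hartogs figure to $X$ extends almost holomorphically to the polydisc, because the union of $A$ and the indeterminacy set is thin.

**Lemma 2.4.1.** *Under the hypotheses of Theorem 1, an almost holomorphic map $f:H\to X$ extends almost holomorphically to $\Delta^n$.*

*Proof.* Let $S_0\subset H$ be the singular set of $f$. The set $Y=\{p\in\Delta^{n-1}:\{p\}\times\mathcal R\subset S_0\}$ is analytic of codimension at least two. Let $O'$ consist of the points of $\Delta^{n-1}\setminus Y$ having a neighbourhood $Q$ such that $f|_{Q\times\mathcal R}$ extends almost holomorphically to $Q\times\Delta$. This set is open and non-empty.

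Let $p\notin Y$ lie in the closure of $O'$. The set $S_0\cap(\{p\}\times\mathcal R)$ is discrete. So $S_0$ misses $Q\times\{r_1<|\zeta|<r_2\}$ for some polydisc $Q\ni p$ and some $r<r_1<r_2<1$.

Over $Q\cap O'$, the part of the singular set with $|\zeta|\le r_2$ projects onto a closed null set. Hence $f$ is holomorphic on $Q'\times\Delta_{r_2}$ for some non-empty open $Q'\subset Q$. By (K1), $f$ extends almost holomorphically to $Q\times\Delta_{r_2}$. Thus $p\in O'$.

By connectedness, $O'=\Delta^{n-1}\setminus Y$. Adding $Y\times\Delta$ to the singular set gives a thin subset of $\Delta^n$. q.e.d.

*Proof of Theorem 1.* (a) Consider the sheaf of germs of almost holomorphic maps from the ambient Stein manifold to $X$. Let $\tilde D$ be the connected component of its étalé space which contains the germs of $f$. It is a Riemann domain containing $D$, and it carries an almost holomorphic extension of $f$.

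By Lemma 2.4.1, $\tilde D$ is Hartogs pseudoconvex, hence Stein by [D-G]. The inclusion $D\to\tilde D$ therefore extends to a locally biholomorphic map $\hat D\to\tilde D$. So $f$ is almost holomorphic on $\hat D$, and its minimal singular set $S$ is analytic by Proposition 2.3.1.

(b) For each $(n-2)$-dimensional irreducible component of $S$, take the boundary of a small transversal complex $2$-ball at a regular point of $S$. The class of its image in $H_3(X,\mathbb Z)$ depends only on the component. Let $A'$ be the union of the components for which this class is not zero.

If $f$ is meromorphic near such a regular point, the image of the sphere bounds the image of the desingularized graph over the ball. Since $A$ is closed, it follows that $A'\subset A$.

Conversely, let $a\in S\setminus A'$. Choose a complex $2$-plane meeting $S$ near $a$ only in $a$, and a small ball $B$ about $a$ in this plane. A generic small translate of $B$ meets $S$ transversally in finitely many regular points, all on $(n-2)$-dimensional components not contained in $A'$. Hence $f(\partial B)$ is homologous to zero.

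Apply (K1) in a polydisc about $a$ having a Hartogs figure disjoint from $S$. It shows that $a\notin A$. Thus $A=A'$. q.e.d.

### 2.5. Criteria and corollaries.

*Proof of Proposition 1.1.1.* (a) If the multiple is large enough, $\int u^*\sigma\le1$ implies $\int u^*\omega\le\varepsilon_0$. Then $\Phi_\sigma\le C_0$ by (K6).

(b) We may assume that the Kähler form $d\lambda$ is defined on the universal covering $\tilde X$. Measure distances on $\tilde X$ with the lift of $\omega$, and choose a compact set $K\subset\tilde X$ which projects onto $X$.

We first find $\delta,C_1>0$ such that every disc holomorphic near $\bar\Delta$ satisfies
$$
\operatorname{length}(u|_{\partial\Delta})\le\delta\quad\Longrightarrow\quad\|u'(0)\|\le C_1. \tag{2.5.1}
$$
Take $\delta<\delta_0/2$ and lift $u$ so that $u(1)\in K$. By Stokes' formula, $\int u^*d\lambda\le C\delta$.

Suppose that the image of $u$ contains a point $y$ at distance $\delta_0$ from $u(1)$. The ball $B(y,\delta_0/2)$ misses the boundary curve and lies in a fixed compact set. Lelong's lower bound for the area of a curve through the centre of a ball gives $\int u^*d\lambda\ge c$, with $c>0$ independent of $u$. This is impossible when $\delta<c/C$. For such $\delta$ the disc lies in one chart, and Cauchy's estimate gives (2.5.1).

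Now let $u$ be any disc with $m=\|u'(0)\|>C_1$. By (2.5.1), the image of the circle $|\zeta|=\rho$ has length greater than $\delta$ whenever $C_1/m<\rho<1$. The Cauchy–Schwarz inequality on these circles gives
$$
\int_\Delta u^*\omega\ge\int_{C_1/m}^1\frac{\delta^2}{2\pi\rho}\,d\rho=\frac{\delta^2}{2\pi}\log\frac m{C_1}.
$$
Thus
$$
\Phi_0(t)\le C_1e^{2\pi t/\delta^2}. \tag{2.5.2}
$$

(c) Write $\Phi_Y$ and $\Phi_F$ for the functions of $(Y,\sigma_Y)$ and $(F,0)$. Cover $Y$ by finitely many open sets, each relatively compact in a trivializing set. Let $\int u^*\omega\le t$ and $\int u^*\sigma\le1$.

The derivative of $p\circ u$ is at most $2\Phi_Y(Ct)$ on $\Delta_{1/2}$. So $p\circ u$ maps $\Delta_\rho$ into one set of the covering, where $\rho=c/(1+\Phi_Y(Ct))$ and $c>0$ is fixed. On $\Delta_\rho$ the fibre component of $u$ has area at most $Ct$. Its derivative at $0$ is therefore at most $\Phi_F(Ct)/\rho$. q.e.d.

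*Verification of Example 2.* The disc $\zeta\mapsto(\zeta,\varepsilon)$ has $\|u'(0)\|=1/\varepsilon$ and area $\pi\log(1+\varepsilon^{-2})$. Hence $h_0\ge1/2\pi$.

The lifted metric is that of the cylinder $\mathbb R\times\mathbb S^3$. A loop of length at most $\delta<2\pi$ projects into a spherical cap of radius $\delta/4<\pi/2$. After a dilation and a unitary transformation, it lies in a fixed compact convex subset of $\mathbb C^2\setminus\{0\}$, and so does any disc which it bounds. Thus (2.5.1) holds for every $\delta<2\pi$, and (2.5.2) gives $h_0\le1/2\pi$. q.e.d.

*Proof of Corollary 1.2.1.* Let $p:\Omega\to X$ be the covering. Since $\Omega$ has an exact Kähler form, $X$ is of exponential type. By Theorem 1, $p$ extends holomorphically to $\hat\Omega\setminus S$, where $\hat\Omega\supset\Omega$ is the envelope of holomorphy and $S$ misses $\Omega$.

Let $x\in\hat\Omega\setminus S$ lie in the closure of $\Omega$, and let $B\subset\hat\Omega\setminus S$ be a ball about $x$. Lift the extension on $B$ through $p$ to a map $g:B\to\Omega$ fixing a point of $B\cap\Omega$. Then $g$ is the identity near that point, hence on $B$. So $x\in\Omega$, and by connectedness $\Omega=\hat\Omega\setminus S$.

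The locally biholomorphic projection $\hat\Omega\to M$ is injective on a dense open set, so it is injective. q.e.d.

*Proof of Corollary 1.2.2.* By Theorem 1, $S$ is finite. We use $\sigma=0$, so $E=\emptyset$. If $h_0=0$, then $S$ is empty by Lemma 2.3.3, so assume $h_0>0$.

Let $b\in S$. Take a box centred at $(b,v)$ such that $b+\mathbb Cv$ meets $S$ only in $b$, and use affine coordinates $b+pe+\zeta v$. The function $\psi_1(p)=\psi(b+pe,v)$ is subharmonic, and smooth for small $p\ne0$. Restriction does not decrease Lelong numbers, so $\nu(\psi_1,0)\ge1/h_0$.

Let $B$ be a small ball about $b$. Stokes' formula for $d^c(\chi f^*\omega)$, together with (2.3.1), gives
$$
\int_{|p|=r}d^c\alpha=\int_{\partial B}f^*d^c\omega+o(1),\qquad r\to0 .
$$
Therefore $-\int_{\partial B}f^*d^c\omega=2\pi\nu(\psi_1,0)\ge2\pi/h_0$. Summing over $S$ proves the inequality. For the Hopf surface the period is $-4\pi^2$ and $h_0=1/2\pi$, which gives equality. q.e.d.

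### 2.6. Sequences of bounded energy.

**Lemma 2.6.1.** *For any $(X,\omega)$ there are $\varepsilon,s>0$ with the following property. If $f:B(a,3r)\to X$ is meromorphic and $\int\|df\|^2\le\varepsilon r^{2n-2}$, then $f$ is holomorphic on $B(a,sr)$ and $\|df\|\le1/(sr)$ there.*

*Proof.* By scaling we may take $r=1$. Let $\kappa$ be given by Lemma 2.2.1 for the unit ball $V$ and $\eta=1/2$. Put $R=1/C_0$ and $s=\kappa R/2$. Integrating first in $x$, we get
$$
\int_{B(a,s)}\int_V\int_{\Delta_2}\|df(x+\zeta v)\|^2\le4\pi|V|\varepsilon .
$$
If $\varepsilon$ is small enough, there is therefore $x\in B(a,s)\setminus I(f)$ such that $f\circ\ell_{x,v}$ has area at most $\varepsilon_0$ on $\Delta_2$ for a set of $v$ of measure at least $|V|/2$. By (K6), these discs have derivative at most $C_0$ on $\Delta$. Lemma 2.2.1 gives the assertion on $B(x,2s)\supset B(a,s)$. q.e.d.

*Proof of Theorem 2.* (a) Pass to a subsequence for which the measures $\|df_k\|^2\,dV$ converge weakly to a measure $\mu$. Let $\Sigma$ be the set of points $a$ such that
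$$
\mu(\bar B(a,3r))\ge\varepsilon r^{2n-2}\qquad\text{whenever }\bar B(a,3r)\subset U .
$$
This set is closed, and Vitali's covering lemma shows that its $(2n-2)$-measure is locally finite. By Lemma 2.6.1, near any other point the $f_k$ are eventually holomorphic with uniformly bounded derivatives. Ascoli's theorem and a diagonal argument give the subsequence. Denote its limit by $f$.

(b) We may assume that $\omega$ is pluriclosed. Let $a\in U$. By Eilenberg's inequality for the projection from $a$, almost every line through $a$ meets $\Sigma$ in an at most countable set. So there are affine coordinates $(p,\zeta)$ centred at $a$ and a polydisc $Q\times\Delta_{r_2}\Subset U$ such that $\Sigma$ misses $\bar Q\times\{r_1\le|\zeta|\le r_2\}$ for some $r_1<r_2$.

Choose $r_1<r'<r_2$ and a cut-off function $\chi\ge0$, compactly supported in $\Delta_{r_2}$ and equal to $1$ on $\Delta_{r'}$. Let $\alpha_k(p)$ be the integral of $\chi f_k^*\omega$ over $\{p\}\times\Delta_{r_2}$. These functions are bounded in $L^1(Q)$.

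The current $f_k^*\omega$ is $dd^c$-closed, being the direct image of a $dd^c$-closed form on the desingularized graph. As in (2.3.1), $dd^c\alpha_k$ therefore involves only the region $r_1\le|\zeta|\le r_2$, where the $f_k$ converge with all derivatives. Hence, for large $k$, the functions $\alpha_k+C|p|^2$ agree almost everywhere with psh functions, with $C$ independent of $k$. By the submean inequality, the $\alpha_k$ are uniformly bounded almost everywhere on a smaller polydisc $Q'$.

For any $p\in Q'$, choose $p_k\to p$ such that the discs $f_k(p_k,\cdot)|_{\Delta_{r'}}$ satisfy this area bound. By (K6), a subsequence converges outside a finite set, and the limit extends across that set. Thus every $f(p,\cdot)$ extends from the annulus to $\Delta_{r'}$ with uniformly bounded area.

By (K2), $f$ extends meromorphically from the annular region to a polydisc about $a$. The extension agrees with $f$ outside $\Sigma$, because $\Sigma$ does not disconnect domains. So $f$ is meromorphic on $U$.

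Now take $\Sigma$ minimal for the subsequence. It contains $I(f)$. Let $B\Subset U\setminus I(f)$ be a ball such that $f(\bar B)$ lies in one of the charts $\tau_y$. Consider an embedded polydisc in $B$ with a Hartogs figure relatively compact in $B\setminus\Sigma$. For large $k$, $f_k$ maps this figure into the chart. By Hartogs' theorem and the maximum principle, the $f_k$ are holomorphic and converge on the whole polydisc. (This is the argument of [Iv-3, 2.2].)

Hence $B\setminus\Sigma$ is pseudoconvex. By (K7), $\Sigma\setminus I(f)$ is empty or a hypersurface in $U\setminus I(f)$. Since $\dim I(f)\le n-2$, its closure is analytic in $U$ by the Remmert–Stein theorem. q.e.d.
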